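\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\rH}{\widetilde{H}}

\begin{document}
\title[Betti numbers of weakly chordal graphs]{Betti numbers of weakly chordal graphs and the Kruskal--Katona inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf 2020 Mathematics Subject Classification:} Primary 13D02, 13F55; Secondary 05E45, 05C75.\\
{\bf Keywords:} monomial ideal, Betti sequence, $f$-vector, acyclic complex, weakly chordal graph.}

\begin{abstract}
Hibi, Kimura and Murai proved that the Betti sequence of the edge ideal of a chordal graph is the $f$-vector of a simplicial complex. We show that this holds for all weakly chordal graphs, and with an acyclic complex. Conversely, every other graph has a parallelization whose Betti sequence is not an $f$-vector. We also find the inequality that survives in general: a monomial ideal generated in degrees at most $d$ satisfies $\beta_i\le 2(2di)^d\beta_{i-1}^{\,1+d/(d+i-1)}$, and the exponent is optimal for all $d$ and $i$.
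\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field and $S=K[V]$ the polynomial ring on a finite set $V$ of variables. For a monomial ideal $0\ne I\subsetneq S$ of projective dimension $p$, the total Betti numbers of $I$ form its \emph{Betti sequence}
\[
\beta(I)=(\beta_0(I),\beta_1(I),\dots,\beta_p(I)).
\]
The \emph{$f$-vector} $f(\Delta)=(f_0,f_1,\dots)$ of a simplicial complex $\Delta$ lists its numbers of faces by dimension. The possible $f$-vectors are described by the Kruskal--Katona theorem, and those of acyclic complexes by a theorem of Kalai \cite{Ka}.

Every $f$-vector of an acyclic complex is the Betti sequence of a monomial ideal, by Peeva and Velasco \cite{PV}. Hibi, Kimura and Murai \cite{HKM} asked for natural classes of monomial ideals whose Betti sequences are $f$-vectors of simplicial complexes, or of acyclic ones. Their main theorem \cite[Theorem 2.1]{HKM} says that $\beta(I(G))$ is an $f$-vector when $I(G)$ is the edge ideal of a chordal graph $G$. They also observed that this fails for the cycle of length $6$. Their theorem leaves three questions open. Can the complex be taken to be acyclic? How far can the class of chordal graphs be enlarged? What remains true of the Kruskal--Katona inequalities when no hypothesis is made? We address all three.

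In Section 1 we collect the tools. As a first application, we show that the Betti sequence of a chordal clutter in the sense of Woodroofe \cite{Wo} is the $f$-vector of an acyclic complex (Theorem \ref{clutter}). This covers chordal graphs and Stanley--Reisner ideals of matroids.

Section 2 contains the main result. A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least $5$. Chordal graphs, their complements and chordal bipartite graphs are examples. A \emph{parallelization} of a graph is obtained by deleting and duplicating vertices. Theorem \ref{main} states that $\beta(I(G))$ is the $f$-vector of an acyclic complex for every weakly chordal graph $G$, and that every graph which is not weakly chordal has a parallelization whose Betti sequence is not an $f$-vector at all. Thus the weakly chordal graphs form the largest class, closed under parallelization, to which the theorem of \cite{HKM} extends. Some closure condition is needed for such a converse, since the $5$-cycle has Betti sequence $(5,5,1)$, which is an $f$-vector; we do not classify individual graphs. The positive direction follows the gluing scheme of \cite{HKM}. We apply it to the ranks of the syzygy modules instead of the Betti numbers, and we use a splitting due to Nguyen and Vu \cite{NV} instead of that of H\`a and Van Tuyl \cite{HV}.

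In Section 3 we drop all hypotheses. An $f$-vector satisfies $f_i\le f_{i-1}^{\,1+1/i}$. Theorem \ref{general} shows that every monomial ideal generated in degrees at most $d$ satisfies
\[
\beta_i(I)\le 2(2di)^d\,\beta_{i-1}(I)^{1+\frac{d}{d+i-1}},
\]
and that no smaller exponent works with any constant depending only on $d$ and $i$. We do not determine the best constant. For edge ideals the optimal exponent is thus $1+2/(i+1)$. For $i\ge2$ it is attained by Cohen--Macaulay, vertex decomposable graphs, so the theorem of \cite{HKM} extends to neither of these classes.

\section{Betti polynomials and face polynomials}

It is convenient to index Betti numbers as for $S/I$. For a proper monomial ideal $I$ put
\[
b_j(I)=\beta_j(S/I),\qquad P_I(t)=\sum_{j\ge0}b_j(I)t^j ,
\]
so that $\beta_i(I)=b_{i+1}(I)$. For $U\subset V$ let $x_U$ be the product of the variables in $U$. If $I$ is squarefree, then $I=I_\Delta$ for the simplicial complex $\Delta=\{U: x_U\notin I\}$. Let $b_{j,U}(I)$ be the $j$th Betti number of $S/I$ in the multidegree of $x_U$. Hochster's formula (see \cite{St}) says that $b_j(I)=\sum_U b_{j,U}(I)$ and
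\begin{equation}\label{hochster}
b_{j,U}(I)=\dim_K\rH_{|U|-j-1}(\Delta_U),
\end{equation}
where $\Delta_U$ is the restriction of $\Delta$ to $U$. Homology has coefficients in $K$, and $\rH_{-1}(\{\emptyset\})=K$. The edge ideal $I(G)=(uv:\{u,v\}\in E(G))$ of a finite simple graph $G$ corresponds to the complex $\Ind(G)$ of independent sets.

A \emph{face polynomial} is a polynomial $\sum_{F\in\Gamma}t^{|F|}$, where $\Gamma$ is a simplicial complex, possibly $\{\emptyset\}$. Thus $\beta(I)$ is an $f$-vector if and only if $P_I$ is a face polynomial. If $I\ne0$, then $P_I(-1)=0$, and we write
\[
P_I(t)=(1+t)R_I(t).
\]
We say that a nonzero proper ideal $I$ is \emph{of cone type} if $R_I$ is a face polynomial. Multiplying a face polynomial by $1+t$ amounts to taking a cone. Hence the Betti sequence of an ideal of cone type is the $f$-vector of an acyclic complex. (The converse holds by \cite{Ka}.) Inequalities between polynomials are meant coefficientwise.

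\medskip\noindent
{\bf (1.1) The Kruskal--Katona theorem}

We use the theorem in the following forms; see \cite{Fr,St}.

\begin{Lemma}[Kruskal--Katona]\label{KK}
Let $\sum_j c_jt^j$ be a face polynomial.
\begin{itemize}
\item[(a)] If $j\ge2$ and $c_j=\binom{n_j}{j}+\dots+\binom{n_s}{s}$ with $n_j>\dots>n_s\ge s\ge1$, then $c_{j-1}\ge\binom{n_j}{j-1}+\dots+\binom{n_s}{s-1}$.
\item[(b)] One has $c_j\le c_{j-1}^{\,j/(j-1)}$ for $j\ge2$.
\item[(c)] The first $c_j$ sets of $j$ positive integers in the colexicographic order, taken for all $j$, form a simplicial complex.
\end{itemize}
\end{Lemma}

Part (b) follows from Lov\'asz's form of the theorem: if $c_j=\binom yj$ with $y\ge j$ real, then $c_{j-1}\ge\binom y{j-1}\ge\binom yj^{(j-1)/j}$. The next lemma is the gluing step of \cite{HKM}.

\begin{Lemma}\label{glue}
If $f,g_1,\dots,g_s$ are face polynomials and $g_\ell\le f$ for all $\ell$, then $f+t(g_1+\dots+g_s)$ is a face polynomial.
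\end{Lemma}

\begin{proof}
Realize $f$ and $g_\ell$ by the complexes $\Gamma$ and $\Gamma_\ell$ of Lemma \ref{KK}(c). Then $\Gamma_\ell\subset\Gamma$. Attach to $\Gamma$ a cone over each $\Gamma_\ell$, using $s$ distinct new vertices.
\end{proof}

\noindent
{\bf (1.2) Relabeling and colon ideals}

Let $I\subset K[V]$ be a squarefree monomial ideal. Assign to each $v\in V$ a subset $\varphi(v)$ of a finite set $V'$, and put $\varphi(U)=\bigcup_{v\in U}\varphi(v)$. Let $I^\varphi\subset K[V']$ be generated by the monomials $x_{\varphi(U)}$ with $x_U\in I$. The following is a case of the relabeling construction of Gasharov, Peeva and Welker \cite{GPW}.

\begin{Lemma}\label{relabel}
Suppose that $I\neq0$ and that $I^\varphi$ is proper. Then
\begin{itemize}
\item[(a)] $b_{j,U'}(I^\varphi)\le\sum_{\varphi(U)=U'}b_{j,U}(I)$ for all $j$ and $U'\subset V'$;
\item[(b)] $R_{I^\varphi}\le R_I$.
\end{itemize}
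\end{Lemma}

\begin{proof}
Let $F$ be the minimal multigraded free resolution of $S/I$. Give each basis element of degree $U$ the new degree $\varphi(U)$. A nonzero matrix entry between basis elements of degrees $U\supset W$ has the form $\lambda x_{U\setminus W}$ with $\lambda\in K$; replace it by $\lambda x_{\varphi(U)\setminus\varphi(W)}$. Call the result $F'$.

The component of $F'$ in a multidegree with support $Z'$ is isomorphic to the component of $F$ in the degree of $x_Z$, where $Z=\{v:\varphi(v)\subset Z'\}$. Moreover $x_{Z'}\in I^\varphi$ if and only if $x_Z\in I$. Hence $F'$ is a free resolution of $K[V']/I^\varphi$. It is therefore the direct sum of the minimal resolution and of trivial complexes of the form $K[V']\xrightarrow{1}K[V']$. This gives (a), and also $P_I=P_{I^\varphi}+(1+t)Q$ with $Q\ge0$, which is (b).
\end{proof}

\begin{Lemma}\label{step}
Let $I$ and $J$ be squarefree monomial ideals and $W_1,\dots,W_s\subset V$. Suppose that $J$ and all the ideals $J:x_{W_\ell}$ are of cone type, and that
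\[
P_I=P_J+t\sum_{\ell=1}^sP_{J:x_{W_\ell}}.
\]
Then $I$ is of cone type.
\end{Lemma}

\begin{proof}
We have $J:x_W=J^\varphi$, where $\varphi(v)=\emptyset$ for $v\in W$ and $\varphi(v)=\{v\}$ otherwise. So $R_{J:x_{W_\ell}}\le R_J$ by Lemma \ref{relabel}(b). Divide the given identity by $1+t$ and apply Lemma \ref{glue}.
\end{proof}

\noindent
{\bf (1.3) Chordal clutters}

A \emph{clutter} $\mathcal C$ on $V$ is a family of subsets of $V$, called edges, none of which contains another. Put $I(\mathcal C)=(x_e:e\in\mathcal C)$. Deleting a vertex $v$ means discarding the edges that contain $v$. Contracting $v$ means removing $v$ from all edges and keeping the minimal sets. A \emph{minor} is the result of a sequence of these operations.

Following Woodroofe \cite{Wo}, a vertex $v$ is \emph{simplicial} if for any two distinct edges $e,e'$ containing $v$ some edge lies in $(e\cup e')\setminus\{v\}$. The clutter is \emph{chordal} if every minor with nonempty vertex set has a simplicial vertex. Chordal graphs, circuit clutters of matroids and clutters with the free vertex property are chordal \cite[Section 4]{Wo}.

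\begin{Theorem}\label{clutter}
Let $\mathcal C$ be a chordal clutter such that $I(\mathcal C)$ is nonzero and proper. Then $\beta(I(\mathcal C))$ is the $f$-vector of an acyclic simplicial complex.
\end{Theorem}

\begin{proof}
We show by induction on $|V|$ that $I=I(\mathcal C)$ is of cone type. If $\mathcal C$ has one edge, then $R_I=1$. Otherwise let $v$ be a simplicial vertex, let $e_1,\dots,e_s$ be the edges containing $v$, and let $J$ be generated by the $x_e$ for the remaining edges $e$. Since $v$ is simplicial, $J\ne0$, and a monomial divisible by two of the $x_{e_\ell}$ lies in $J$. Hence
\[
I/J\cong\bigoplus_{\ell=1}^s S/(J:x_{e_\ell}),
\]
where the $\ell$th summand is generated in the multidegree of $x_{e_\ell}$. Every multidegree of $\Tor^S(I/J,K)$ involves $v$, and no multidegree of $\Tor^S(S/J,K)$ does. The long exact sequence of $0\to I/J\to S/J\to S/I\to0$ therefore gives $P_I=P_J+t\sum_\ell P_{J:x_{e_\ell}}$. The ideals $J$ and $J:x_{e_\ell}$ are nonzero and proper, and they come from minors of $\mathcal C$ with fewer vertices. Now apply the induction hypothesis and Lemma \ref{step}.
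\end{proof}

\noindent
{\bf (1.4) Parallelizations}

Given $a\in\mathbb Z_{\ge0}^V$, let $V^a$ consist of $a_v$ copies of each $v\in V$, and let $\pi\colon V^a\to V$ be the projection. For $I=I_\Delta$ put
\[
\Delta^a=\{F\subset V^a:\pi(F)\in\Delta\},\qquad I^a=I_{\Delta^a}.
\]
The minimal generators of $I^a$ arise from those of $I$ by replacing each variable by one of its copies. In particular $I(G)^a=I(G^a)$, where two vertices of the \emph{parallelization} $G^a$ are adjacent when their projections are adjacent in $G$. Taking all $a_v\le1$ gives the induced subgraphs of $G$. If $a_v=n$ for all $v$, we write $I^{[n]}$ and $G^{[n]}$.

The Betti numbers of these ideals were computed by Bayati and Herzog \cite{BH}, who call them expansions. We need only the following.

\begin{Lemma}\label{blow}
Fix a proper squarefree monomial ideal $I=I_\Delta$ and an integer $j\ge1$.
\begin{itemize}
\item[(a)] For $U\subset V^a$, the complexes $(\Delta^a)_U$ and $\Delta_{\pi(U)}$ have isomorphic reduced homology.
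\item[(b)] Suppose that $|W|-i\le\rho$ whenever $b_{i,W}(I)\ne0$ and $i\le j$. Then $b_{j,U}(I^{[n]})\neq0$ implies $|U|\le j+\rho$, and $b_j(I^{[n]})=O(n^{j+\rho})$ as $n\to\infty$.
\item[(c)] If $b_{j,W}(I)\ne0$, then $b_j(I^{[n]})\ge n^{|W|}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Choose a section $\sigma\colon\pi(U)\to U$ of $\pi$. Both $\sigma$ and $\pi$ are simplicial maps, and $F\cup\sigma\pi(F)$ is a face whenever $F$ is. So $\sigma\pi$ is contiguous to the identity, which proves (a). By \eqref{hochster},
\[
b_{j,U}(I^{[n]})=b_{i,\pi(U)}(I),\qquad\text{where } i=j-|U|+|\pi(U)|\le j .
\]
Since $|U|-j=|\pi(U)|-i$, only the $O(n^{j+\rho})$ sets with $|U|\le j+\rho$ contribute in (b), and each contributes a bounded amount. For (c), use the $n^{|W|}$ sets that $\pi$ maps bijectively onto $W$.
\end{proof}

\section{Edge ideals of weakly chordal graphs}

We write $\overline G$ for the complement of a graph $G$, $G_W$ for the subgraph induced on $W$, and $G\setminus e$ for the result of removing the edge $e$. By a \emph{hole} we mean a cycle $C_k$ of length $k\ge5$, and by an \emph{antihole} the complement of a hole. So $G$ is weakly chordal when it has no induced hole or antihole.

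\begin{Theorem}\label{main}
The following conditions on a finite simple graph $G$ are equivalent:
\begin{itemize}
\item[(i)] $G$ is weakly chordal;
\item[(ii)] for every parallelization $H$ of $G$ with at least one edge, $\beta(I(H))$ is the $f$-vector of an acyclic simplicial complex;
\item[(iii)] for every parallelization $H$ of $G$ with at least one edge, $\beta(I(H))$ is the $f$-vector of a simplicial complex.
\end{itemize}
In particular, if $G$ is weakly chordal and has an edge, then $\beta(I(G))$ is the $f$-vector of an acyclic simplicial complex.
\end{Theorem}

An edge $\{u,v\}$ of $G$ is a \emph{co-two-pair} if every induced path of $\overline G$ from $u$ to $v$ has exactly two edges. There may be no such path.

\begin{Lemma}[Hayward--Ho\`ang--Maffray \cite{HHM}, Spinrad--Sritharan \cite{SS}]\label{twopair}
A weakly chordal graph $G$ with at least one edge has a co-two-pair. If $e$ is a co-two-pair of $G$, then $G\setminus e$ is weakly chordal.
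\end{Lemma}

The first assertion is the two-pair theorem of \cite{HHM}, applied to $\overline G$. For the second, an induced hole or antihole of $\overline{G\setminus e}$ would have $e$ as an edge. Every edge of a hole or antihole lies on an induced cycle of length at least $4$. Removing $e$ from that cycle would leave an induced path of $\overline G$ with at least three edges between the ends of $e$.

Nguyen and Vu \cite{NV} showed that a co-two-pair of a weakly chordal graph gives a Betti splitting of the edge ideal. We include a short topological proof of the formula we need.

\begin{Lemma}\label{split}
Let $e=\{u,v\}$ be a co-two-pair of a graph $G$. Let $N$ be the set of vertices outside $e$ that are adjacent to $u$ or $v$, and let $L=V\setminus(N\cup e)$. Put $J=I(G\setminus e)$. Then
\[
P_{I(G)}=P_J+t\,P_{J:uv},\qquad P_{J:uv}=(1+t)^{|N|}P_{I(G_L)}.
\]
\end{Lemma}

\begin{proof}
The second formula holds because $J:uv=(w:w\in N)+I(G_L)$, and the two summands involve disjoint sets of variables.

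Put $\Delta=\Ind(G)$, $\Delta'=\Ind(G\setminus e)$ and $\Lambda=\Ind(G_L)$. Let $\Sigma\subset\Delta$ be the suspension of $\Lambda$ with apexes $u$ and $v$. The set $L$ consists of the common neighbors of $u$ and $v$ in $\overline G$. Hence $u$ and $v$ lie in different components of $\overline G_{V\setminus L}$, since a shortest path joining them there would be induced and have at least three edges. Define $r\colon V\to L\cup e$ by fixing $L$, sending the component of $u$ to $u$, and sending all other components to $v$. A face of $\Delta$ is a clique of $\overline G$, so it meets at most one component. Thus $r$ is a simplicial retraction of $\Delta$ onto $\Sigma$.

If $e\not\subset U$, then $\Delta_U=\Delta'_U$. Let $e\subset U$. Then $r$ retracts $\Delta_U$ onto $\Sigma_U$, so $\rH_k(\Sigma_U)\to\rH_k(\Delta_U)$ is injective for all $k$. The complex $\Delta'_U$ is the union of $\Delta_U$ and the join of the simplex $e$ with $\Lambda_{U\cap L}$. This join is acyclic and meets $\Delta_U$ in $\Sigma_U$. The Mayer--Vietoris sequence gives
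\begin{equation}\label{mv}
\dim\rH_k(\Delta_U)=\dim\rH_k(\Delta'_U)+\dim\rH_{k-1}(\Lambda_{U\cap L}).
\end{equation}
By \eqref{hochster} this reads
\[
b_{j,U}(I(G))=b_{j,U}(J)+b_{j-1-|U\cap N|,\,U\cap L}(I(G_L)).
\]
Summing over $j$ and $U$ yields $P_{I(G)}=P_J+t(1+t)^{|N|}P_{I(G_L)}$.
\end{proof}

\begin{Example}
The $4$-cycle $G$ is weakly chordal but not chordal. Each edge $e$ is a co-two-pair with $|N|=2$ and $L=\emptyset$, and $G\setminus e$ is a path with three edges. We get
\[
P_{I(G)}=(1+3t+2t^2)+t(1+t)^2=(1+t)(1+3t+t^2).
\]
So $\beta(I(G))=(4,4,1)$ is the $f$-vector of the cone over the disjoint union of an edge and a point.
\end{Example}

The converse in Theorem \ref{main} rests on the next lemma. We use Kozlov's description of the independence complexes of paths and cycles \cite{Ko}. For the path with $\ell\ge0$ vertices, the complex is contractible if $\ell\equiv1\pmod 3$. Otherwise it is homotopy equivalent to the sphere $\mathbb S^{r-1}$ with $r=\lfloor(\ell+1)/3\rfloor$. For cycles,
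\begin{gather*}
\Ind(C_{3m})\simeq\mathbb S^{m-1}\vee\mathbb S^{m-1},\\
\Ind(C_{3m+1})\simeq\mathbb S^{m-1},\qquad\Ind(C_{3m+2})\simeq\mathbb S^{m}.
\end{gather*}

\begin{Lemma}\label{holes}
Let $k\ge5$. The Betti sequence of $I(H)$ is not an $f$-vector in each of the following cases:
\begin{itemize}
\item[(a)] $H=(\overline{C_k})^{[n]}$ with $n$ large;
\item[(b)] $H=C_k$ with $k\equiv0,1\pmod3$;
\item[(c)] $H=(C_k)^{[n]}$ with $k\equiv2\pmod 3$ and $n$ large.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The complex $\Ind(\overline{C_k})$ is the $k$-gon, and its proper restrictions have no homology in positive dimension. So for $I=I(\overline{C_k})$ the full vertex set contributes only $b_{k-2,V}(I)=1$, while $b_{i,W}(I)\neq0$ with $W\ne V$ implies $|W|-i\le1$. By Lemma \ref{blow},
\[
b_{k-3}(I(H))=O(n^{k-2}),\qquad b_{k-2}(I(H))\ge n^k .
\]
Since $(k-2)^2/(k-3)<k$ for $k\ge5$, Lemma \ref{KK}(b) fails for large $n$.

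For (b) and (c) put $I=I(C_k)$. A proper subset $U\subsetneq V$ consists of $|V\setminus U|$ possibly empty paths, one after each omitted vertex. The complex $\Ind(C_k)_U$ is the join of their independence complexes. It is contractible if the number of vertices of some path is $1$ modulo $3$. Otherwise, let $p$ and $q$ count the paths whose number of vertices is $0$ and $2$ modulo $3$, respectively. Then $p+q=|V\setminus U|\ge1$, and the join is homotopy equivalent to $\mathbb S^{r-1}$ with $3r=k-p$. Hence $U$ contributes exactly $1$ to $b_j(I)$, where
\begin{equation}\label{arcs}
3(|U|-j)=k-p,\qquad 2p+3q=2k-3j,
\end{equation}
and it contributes to no other Betti number.

(b) Let $k=3m$ with $m\ge2$. The set $V$ contributes $2$ to $b_{2m}$, and by \eqref{arcs} no other set contributes to $b_{2m}$. For $j=2m-1$ we need $(p,q)=(0,1)$, so $b_{2m-1}=3m$. But two distinct sets of size $2m$ have at least $4m-1>3m$ subsets of size $2m-1$.

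Let $k=3m+1$ with $m\ge2$. The set $V$ contributes only to $b_{2m+1}$. For $j=2m$ we need $(p,q)=(1,0)$, so
\[
b_{2m}=3m+1=\binom{2m+1}{2m}+\sum_{s=m}^{2m-1}\binom ss .
\]
For $j=2m-1$ we need $(p,q)=(1,1)$. There are $k$ choices for the omitted vertex preceding the path counted by $p$, and $m$ choices $0,3,\dots,3m-3$ for the size of that path. So $b_{2m-1}=m(3m+1)$. Lemma \ref{KK}(a) would require
\[
m(3m+1)\ge\binom{2m+1}{2}+\sum_{s=m}^{2m-1}s=\frac{m(7m+1)}2,
\]
which is false for $m\ge2$.

(c) Let $k=3m+2$ with $m\ge1$. The set $V$ contributes only $b_{2m+1,V}(I)=1$. By \eqref{arcs}, $b_{j,U}(I)\ne0$ with $U\ne V$ implies $|U|-j\le m$. By Lemma \ref{blow},
\[
b_{2m}(I(H))=O(n^{3m}),\qquad b_{2m+1}(I(H))\ge n^{3m+2}.
\]
Since $3m(2m+1)/(2m)=3m+\frac32$, Lemma \ref{KK}(b) fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) $\Rightarrow$ (ii). No two vertices of a hole or antihole have the same neighborhood. Hence an induced hole or antihole of $G^a$ projects isomorphically onto one of $G$, and every parallelization of $G$ is weakly chordal. It therefore suffices to show that $I(G)$ is of cone type whenever $G$ is weakly chordal and has an edge.

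We use induction on the number of edges. If there is only one edge, then $R_{I(G)}=1$. Otherwise choose a co-two-pair $e=\{u,v\}$ by Lemma \ref{twopair}, and keep the notation of Lemma \ref{split}. The graph $G\setminus e$ is weakly chordal and has an edge, so $J$ is of cone type. If $G_L$ has an edge, then $I(G_L)$ is of cone type by induction, and
\[
R_{J:uv}=(1+t)^{|N|}R_{I(G_L)}
\]
is a face polynomial. If $G_L$ has no edge, then $N\ne\emptyset$ because $J\ne0$, and $R_{J:uv}=(1+t)^{|N|-1}$ is a face polynomial. In both cases $J:uv$ is of cone type. By Lemmas \ref{split} and \ref{step}, so is $I(G)$.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Suppose that $G$ has an induced hole or antihole $X$. Every parallelization of $X$ is a parallelization of $G$, so Lemma \ref{holes} contradicts (iii).
\end{proof}

Not one of the forbidden subgraphs can be allowed.

\begin{Corollary}
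For every hole or antihole $X$, there is a graph $H$ such that $\beta(I(H))$ is not an $f$-vector and all induced holes and antiholes of $H$ are isomorphic to $X$.
\end{Corollary}

\begin{proof}
Take the parallelization $H$ of $X$ given by Lemma \ref{holes}. An induced hole or antihole of $H$ projects isomorphically onto an induced subgraph of $X$. This subgraph is $X$ itself, since the proper induced subgraphs of $X$ are forests or complements of forests.
\end{proof}

The complex in Theorem \ref{main} cannot be required to be flag or balanced, even for trees.

\begin{Example}
Let $G$ be the path with $7$ vertices. Repeated use of Lemma \ref{split} at an end edge gives $\beta(I(G))=(6,11,9,3)$. Consider the three tetrahedra of a complex with this $f$-vector. If two of them share exactly two vertices, then they use all $6$ vertices and all $11$ edges, and the third would need a further edge. So any two share a triangle. If all three share a triangle, then they have $12$ edges. Hence they lie on five vertices, and any two of these five are joined by an edge. A $3$-dimensional complex containing such a clique is neither flag nor balanced.
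\end{Example}

\section{Arbitrary monomial ideals}

By Lemma \ref{holes}, Betti sequences can violate the Kruskal--Katona inequalities by a power and not merely by a constant factor. We now determine the worst possible power.

\begin{Theorem}\label{general}
Let $d\ge1$ and $i\ge1$.
\begin{itemize}
\item[(a)] Every nonzero proper monomial ideal $I$ generated in degrees at most $d$ satisfies
\[
\beta_i(I)\le2(2di)^d\,\beta_{i-1}(I)^{1+\frac d{d+i-1}} .
\]
\item[(b)] The exponent is optimal. There are squarefree monomial ideals $I_n$ generated in degree $d$ with $\beta_{i-1}(I_n)=O(n^{d+i-1})$ and $\beta_i(I_n)\ge n^{2d+i-1}$.
\end{itemize}
\end{Theorem}

Polarization preserves the Betti numbers and the degrees of the generators. So in the next three lemmas we let $I=I_\Delta$ be a nonzero proper squarefree ideal generated in degrees at most $d$. We identify its minimal generators with their supports, and we omit $I$ from the notation $b_j(I)$ and $b_{j,U}(I)$.

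The first lemma is a counting version of the bound on consecutive maximal shifts due to Fern\'andez-Ramos and Gimenez \cite{FG} for edge ideals, and to Herzog and Srinivasan \cite{HS} for monomial ideals.

\begin{Lemma}\label{down}
One has $b_{j+1}\le(2^d-1)\,b_1b_j$ for all $j\ge1$.
\end{Lemma}

\begin{proof}
For simplicial complexes $X_1,\dots,X_s$, the Mayer--Vietoris sequence and induction on $s$ give
\[
\dim\rH_r(X_1\cup\dots\cup X_s)\le\sum_{\emptyset\ne W\subset\{1,\dots,s\}}\dim\rH_{r-|W|+1}\Big(\bigcap_{\ell\in W}X_\ell\Big).
\]
If $b_{j+1,U}\ne0$, then $U$ contains a minimal generator $g$, and $\Delta_U=\bigcup_{v\in g}\Delta_{U\setminus\{v\}}$. Taking $r=|U|-j-2$ and using \eqref{hochster}, we obtain
\[
b_{j+1,U}\le\sum_{\emptyset\ne W\subset g}b_{j,U\setminus W}.
\]
Now sum over $U$. The pair $(U\setminus W,W)$ determines $U$, and at most $(2^d-1)b_1$ nonempty sets $W$ are contained in a minimal generator.
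\end{proof}

It remains to bound $b_1$ in terms of $b_j$. A \emph{sunflower} with \emph{core} $C$ is a family of distinct sets any two of which intersect in $C$. The differences $g\setminus C$, for $g$ in the family, are its \emph{petals}.

\begin{Lemma}\label{flower}
Let $g_0,g_1,\dots,g_s$, with $s\ge1$, be minimal generators forming a sunflower with core $C$. Then there is a set $U$ with $b_{s+1,U}\ne0$ such that $g_0\subset U\subset g_0\cup\dots\cup g_s$ and $U$ meets every petal.
\end{Lemma}

\begin{proof}
By \eqref{hochster} we may restrict $\Delta$ and assume that $V=g_0\cup\dots\cup g_s$. The petals are nonempty, since no minimal generator contains another. Let $V'=g_0\cup\{z_1,\dots,z_s\}$, where the $z_\ell$ are new variables. Put $\varphi(v)=\{v\}$ for $v\in g_0$, and $\varphi(v)=\{z_\ell\}$ for $v\in g_\ell\setminus C$ with $\ell\ge1$. Write $I^\varphi=I_\Gamma$.

Every proper subset of $g_0$ is a face of $\Gamma$, and $g_0$ is not. Choose $v\in g_0\setminus C$ and let $\sigma=g_0\setminus\{v\}$. The set $\sigma\cup\{z_\ell\}$ contains $\varphi(g_\ell)=C\cup\{z_\ell\}$, so it is not a face. Hence $\sigma$ is a facet of $\Gamma$. The boundary of the simplex $g_0$ is a cycle of $\Gamma$ in which this facet occurs, so it does not bound in $\Gamma$. Thus $\rH_{|g_0|-2}(\Gamma)\ne0$, that is, $b_{s+1,V'}(I^\varphi)\ne0$. By Lemma \ref{relabel}(a), there is a set $U$ with $\varphi(U)=V'$ and $b_{s+1,U}\ne0$. This set has the required properties.
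\end{proof}

For ideals generated in a single degree, the next estimate has the order of magnitude of the colex lower bound studied by Nagel and Reiner \cite{NR}. Goff \cite{Go} proved that bound for bipartite graphs.

\begin{Lemma}\label{gens}
If $j\ge1$ and $b_j\ne0$, then $b_1\le2(dj)^d\,b_j^{\,d/(d+j-1)}$.
\end{Lemma}

\begin{proof}
We may assume that $j\ge2$. Define the real number $y>0$ by $b_1=2\,d!\,y^d$. If $y<j$, then $b_1<2(dj)^d$ and we are done. So let $y\ge j$ and $h=\lfloor y\rfloor$.

By the Erd\H os--Rado lemma \cite{ER}, any family of more than $d!\,h^d$ sets of size at most $d$ contains a sunflower with $h+1$ members. Apply this to the minimal generators that belong to no such sunflower of minimal generators. It follows that at least $b_1-d!\,h^d\ge d!\,y^d$ minimal generators do belong to one.

We count the pairs $(g,U)$ in which $g$ is a minimal generator, $g\subset U$ and $b_{j,U}\ne0$. Suppose that $g$ belongs to a sunflower with $h+1$ members. Apply Lemma \ref{flower} to $g_0=g$ and any $j-1$ of the other members. Different choices give different sets $U$, because $U$ determines which petals it meets. So $g$ occurs in at least
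\[
\binom h{j-1}\ge\Big(\frac{y-1}{j-1}\Big)^{j-1}\ge\Big(\frac yj\Big)^{j-1}
\]
pairs. On the other hand, $b_{j,U}\ne0$ implies $|U|\le dj$ by the Taylor resolution, so each $U$ occurs in at most $(dj)^d$ pairs. Hence $d!\,y^d(y/j)^{j-1}\le(dj)^db_j$, that is,
\[
(y/j)^{d+j-1}\le\frac{d^d}{d!}\,b_j .
\]
Since $d^d\ge d!$, this gives $(y/j)^d\le(d^d/d!)\,b_j^{\,d/(d+j-1)}$. Multiplying by $2\,d!\,j^d$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(a) Recall that $\beta_i=b_{i+1}$ and $\beta_{i-1}=b_i$. If $b_i=0$, then $b_{i+1}=0$. Otherwise Lemmas \ref{down} and \ref{gens} give
\[
b_{i+1}\le2^d\,b_1b_i\le2(2di)^d\,b_i^{\,1+d/(d+i-1)} .
\]

(b) Let $|V|=2d+i-1$. It suffices to find a squarefree ideal $I$ generated in degree $d$ such that $b_{i+1,V}(I)\ne0$, and such that $|W|-j\le d-1$ whenever $b_{j,W}(I)\ne0$ and $j\le i$. Indeed, Lemma \ref{blow} then shows that the ideals $I_n=I^{[n]}$ have the required properties.

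For $d=1$, take the ideal generated by all the variables. For $d\ge2$, take $I=I_\Delta$, where $\Delta$ is the boundary complex of the cyclic $(2d-2)$-polytope with vertex set $V$. The resolution of $I$ is known \cite{TH}, and what we need can be seen directly. The complex $\Delta$ is a $(2d-3)$-sphere, so $V$ contributes only $b_{i+1,V}(I)=1$. Every set of size at most $d-1$ is a face, so $\rH_r(\Delta_W)=0$ for $W\ne\emptyset$ and $r<d-2$. For $\emptyset\ne W\subsetneq V$, Alexander duality gives
\[
\rH_r(\Delta_W)\cong\rH^{2d-4-r}(\Delta_{V\setminus W}),
\]
which vanishes for $r>d-2$. Hence $b_{j,W}(I)\ne0$ with $1\le j\le i$ forces $|W|=d+j-1$. In particular, $I$ is generated in degree $d$.
\end{proof}

Chordal graphs are vertex decomposable \cite{DE}, and one might hope to extend the theorem of \cite{HKM} in that direction. In fact vertex decomposable graphs, even Cohen--Macaulay ones, already show the worst behavior that Theorem \ref{general} allows for graphs.

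\begin{Corollary}
Every graph $G$ with at least one edge satisfies
\[
\beta_i(I(G))\le32\,i^2\,\beta_{i-1}(I(G))^{(i+3)/(i+1)}\qquad(i\ge1).
\]
For each $i\ge2$ there are Cohen--Macaulay, vertex decomposable graphs $G_n$ with $\beta_{i-1}(I(G_n))=O(n^{i+1})$ and $\beta_i(I(G_n))\ge n^{i+3}$. For large $n$, the sequence $\beta(I(G_n))$ is not an $f$-vector.
\end{Corollary}

\begin{proof}
The inequality is Theorem \ref{general}(a) with $d=2$. Let $X=\overline{C_{i+3}}$ and $H=X^{[n]}$. Let $G_n$ be obtained from $H$ by attaching a new leaf $v'$ to every vertex $v$. Such a graph is Cohen--Macaulay \cite{Vi} and vertex decomposable \cite{DE}. By \eqref{hochster} and the proof of Lemma \ref{holes}(a),
\[
b_{i+1}(I(G_n))\ge b_{i+1}(I(H))\ge n^{i+3}.
\]

Suppose that $b_{i,U}(I(G_n))\ne0$. Write $U=U_0\cup\{v_1',\dots,v_s'\}$ with $U_0\subset V(H)$. The graph $(G_n)_U$ has no isolated vertex, since otherwise its independence complex would be a cone. So $v_1,\dots,v_s\in U_0$. We claim that $|U_0|\le i+1$. For $s=0$ this is Lemma \ref{blow}(b), applied as in the proof of Lemma \ref{holes}(a).

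Let $s\ge1$. An edge $\{v,v'\}$ at a leaf $v'$ is a co-two-pair, and removing this edge isolates $v'$. By \eqref{mv}, deleting $v$ and all its neighbors therefore shifts the reduced homology of the independence complex down by one. Apply this to $v_1,\dots,v_s$ in turn, starting from $(G_n)_U$. No $v_\ell$ is deleted before its turn, since $v'_\ell$ would then become isolated. We arrive at an induced subgraph $H'$ of $H$ with
\[
\rH_{|U_0|-i-1}(\Ind(H'))\ne0 .
\]
As $H'$ contains no neighbor of $v_1$, it projects to a proper subset of $V(X)$. By Lemma \ref{blow}(a), $\Ind(H')$ has no homology in positive dimension. This proves the claim.

Thus only $O(n^{i+1})$ sets $U$ contribute to $b_i(I(G_n))$. Each has at most $2i+2$ elements, and so contributes a bounded amount. Hence $b_i(I(G_n))=O(n^{i+1})$. Finally, $(i+1)^2/i<i+3$ for $i\ge2$, so Lemma \ref{KK}(b) fails for large $n$.
\end{proof}

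\end{document}
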